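# Accelerating Arbitrary Polynomial Loops over Machine Integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loop acceleration replaces the iteration of a loop by a formula. Known exact techniques for non-linear loops need a closed form for the update, so they apply only to special classes of loops. We show that this restriction disappears on $w$-bit machine integers. For any fixed number of variables, the $n$-th state of *every* single-path polynomial loop can be computed in time polynomial in $w$, $\log n$, and the size of the loop. If overflows trap, then the exact runtime can be computed in polynomial time too, for arbitrary Boolean guards. Thus every such loop has an exact acceleration of polynomial size. If overflows wrap around, then non-termination from a given state is decidable in polynomial time for all conjunctive guards. Moreover, reachability in wrapping polynomial programs with arbitrary non-deterministic control flow is NP-complete. Lower bounds delimit these results.

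## 1 Introduction

Many program analyses deal with long runs by *accelerating* loops. They compute a formula $\psi(\vec x,n,\vec x')$ which states that $n$ iterations lead from $\vec x$ to $\vec x'$. Frohn and Fuhs [11] introduced a calculus that combines acceleration techniques, and they adapted it to prove non-termination. They name loops on bit-vectors as a direction for future work.

However, their acceleration techniques have two prerequisites. The update must have a closed form, and the guard must behave (eventually) monotonically or admit a metering function. For polynomial updates, closed forms are known essentially for the *solvable* loops [1, 26], where no variable depends non-linearly on itself. Already $x\leftarrow 2x^2+x$ is not solvable. On machine integers one can always execute such a loop, but the run may be exponentially long in the word size. The generic complexity bound for bit-vector programs is PSPACE [8].

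In this paper, we analyze loops with *arbitrary* polynomial updates on machine integers. We treat both common semantics: an overflow either stops the run (*trapping*) or is reduced modulo $2^w$ (*wrapping*). For every fixed number $d\ge2$ of variables, we obtain the following results, where the loop and the word size $w$ are part of the input.

| Problem | Trapping | Wrapping |
|---|---|---|
| State after $n$ iterations | polynomial time | polynomial time |
| Exact acceleration ($\vec x\to^n\vec x'$) | in P | in P for equality guards, coNP-complete in general |
| Non-termination from a given state | in P | in P for conjunctive guards, coNP-complete in general |
| Termination from all states | coNP-complete | coNP-complete for conjunctive guards |
| Reachability in programs | NP-complete (flat control flow, any guards) | NP-complete (any control flow, no guards) |

The polynomial-time algorithms depend on $d$ only through a factor $2^{O(d)}$, which is optimal under the Exponential Time Hypothesis.

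The result for trapping arithmetic also applies to the mathematical integers, the setting of [11]. There it yields a sound acceleration for every polynomial loop, which covers all runs with $w$-bit values and has size polynomial in $w$. We do not decide termination over unbounded integers.

After the preliminaries in Section 2, we derive closed forms in Section 3 from a congruence that is known in $p$-adic dynamics. Section 4 accelerates loops with trapping arithmetic. Section 5 decides non-termination with wrapping arithmetic, by expressing the number of violations of a guard through mean values. Section 6 handles programs with many paths, and Section 7 proves the lower bounds. We discuss related work in Section 8 and conclude in Section 9.

## 2 Preliminaries

*Terms* are built from the variables $\vec x=(x_1,\dots,x_d)$ and integer constants with $+$, $-$, and $\cdot$. Equal subterms may be shared, so a term can have exponential degree. We call $t=t'$ and $t\ne t'$ *equality literals*, and $t<t'$ and $t\le t'$ *order literals*. A *polynomial loop* has the form

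$$\mathbf{while}\ \varphi\ \mathbf{do}\ \vec x\leftarrow\vec a \tag{$\mathcal T$}$$

where the *guard* $\varphi$ is a Boolean combination of literals and the *update* $\vec a$ is a vector of $d$ terms. The set $\mathrm{sub}(\mathcal T)$ consists of the variables and all subterms of $\varphi$ and $\vec a$.

For $\vec x\in\mathbb Z^d$, let $\vec x^{(n)}:=\vec a^{\,n}(\vec x)$, computed in $\mathbb Z$ without regard to the guard. Given a word size $w\ge1$, let $[s]\in\{0,\dots,2^w-1\}$ be the residue of $s$ modulo $2^w$.

**Definition 1 (Semantics).** Iteration $n$ of $\mathcal T$ is *enabled*

- with *integer arithmetic* if $\varphi(\vec x^{(n)})$ holds;
- with *trapping arithmetic* if, in addition, $-2^{w-1}\le t(\vec x^{(n)})<2^{w-1}$ for all $t\in\mathrm{sub}(\mathcal T)$;
- with *wrapping arithmetic* if $\varphi$ holds when each side $t$ of a literal is given the value $[t(\vec x^{(n)})]$.

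The *runtime* $\tau(\vec x)$ is the least $n\in\mathbb N$ that is not enabled. If there is none, then $\tau(\vec x)=\infty$ and $\vec x$ is a *witness of non-termination*. The loop *terminates* if it has no such witness. We write $\vec x\to^n\vec x'$ if $n\le\tau(\vec x)$ and $\vec x'=\vec x^{(n)}$. With wrapping arithmetic, states are taken modulo $2^w$.

Wrapping comparisons are unsigned here. Signed comparisons are obtained by adding $2^{w-1}$ to both sides.

The word size is given in unary and all other numbers in binary. We call an algorithm *fast* if it is deterministic and runs in time $2^{O(d)}\cdot(\text{input size})^{O(1)}$.

A fast algorithm for $\vec x\to^n\vec x'$ gives an exact acceleration technique. Indeed, for a given bit length of $n$, the Cook–Levin construction turns it into an equivalent formula $\psi(\vec x,n,\vec x')$ over the bits of its arguments. This formula can be constructed fast. It is quantifier-free apart from existentially quantified auxiliary bits, so it can be passed to a SAT or SMT solver.

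A *polynomial program* is a finite directed multigraph whose vertices are called *locations* and whose edges carry a guard and an update. An edge is executed like one iteration of a loop. The *reachability problem* asks whether a given location and state can be reached from another given location and state.

Finally, $v$ denotes the $2$-adic valuation, extended to an algebraic closure of $\mathbb Q_2$.

## 3 Closed Forms via Finite Differences

For a sequence $u$ and $M\ge1$, let $(\Delta_Mu)_m:=u_{m+M}-u_m$. Then

$$(\Delta_M^ku)_m=\sum_{i=0}^k(-1)^{k-i}\binom ki u_{m+iM},\qquad u_{m+qM}=\sum_{j\ge0}\binom qj(\Delta_M^ju)_m. \tag{1}$$

Along any polynomial loop, high differences are divisible by high powers of two. The next lemma is an explicit version of the $p$-adic interpolation of orbits [3, 4], and its proof adapts Poonen's argument [25]. The update need not be invertible.

**Lemma 1 (Divisibility of Differences).** Given $\vec a$ and $\vec x$, one can compute fast $S\le16^d$ and $1\le M\le64^d$ with the following property. For every polynomial $g$ with integer coefficients, the sequence $u_m:=g(\vec x^{(m)})$ satisfies

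$$(\Delta_M^ku)_m\equiv0\pmod{4^k}\qquad\text{for all }k\ge0\text{ and }m\ge S+kM.$$

*Proof.* Execute the update modulo $16$ until a state repeats. This gives $S\ge0$ and $L\ge1$ with $S+L\le16^d$ such that $\vec y:=\vec x^{(S)}$ satisfies $\vec a^{\,L}(\vec y)\equiv\vec y\pmod{16}$. Let $J$ be the Jacobian matrix of $\vec a^{\,L}$ at $\vec y$, reduced modulo $4$. It can be computed fast by the chain rule.

By the Cayley–Hamilton theorem, all powers of $J$ lie in the $\mathbb Z/4$-span of $J^0,\dots,J^{d-1}$. So there are at most $4^d$ of them, and we find $1\le e\le4^d$ with $J^{2e}=J^e$. Put $M:=eL$ and $F:=\vec a^{\,M}$. Then $F(\vec y)\equiv\vec y\pmod{16}$, and the Jacobian of $F$ at $\vec y$ is $J^e$ modulo $4$.

By Taylor expansion,

$$G(\vec z):=\tfrac14\big(F(\vec y+4\vec z)-\vec y\big)$$

has integer coefficients, and $G(\vec z)\equiv J^e\vec z\pmod4$ coefficientwise. Hence $G\circ G\equiv G\pmod4$. So for the linear operator $\sigma(h):=h\circ G$ on $\mathbb Z[\vec z]$, the image of $\sigma^2-\sigma$ lies in $4\,\mathbb Z[\vec z]$. It follows that

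$$\sigma^k(\sigma-1)^k\,h\in4^k\,\mathbb Z[\vec z]\qquad\text{for all }h\in\mathbb Z[\vec z].$$

Now write $m=S+kM+r$ with $r\ge0$, and take $h(\vec z):=g(\vec a^{\,r}(\vec y+4\vec z))$. We have $\vec y+4G^j(\vec0)=\vec x^{(S+jM)}$, so $(\sigma^{k+i}h)(\vec0)=u_{m+iM}$. By (1), the value of $\sigma^k(\sigma-1)^kh$ at $\vec0$ is $(\Delta_M^ku)_m$. ∎

From now on, $S$ and $M$ are as in Lemma 1, and $N:=S+wM$.

**Theorem 1 (Closed Forms Modulo $2^w$).** For all $t\in\mathrm{sub}(\mathcal T)$ and $0\le r<M$, one can compute fast a polynomial $P_{t,r}\in\mathbb Z[X]$ of degree less than $w$ such that

$$t(\vec x^{(N+r+qM)})\equiv P_{t,r}(q)\pmod{2^w}\qquad\text{for all }q\in\mathbb N.$$

In particular, $\vec x^{(n)}$ modulo $2^w$ can be computed fast.

*Proof.* Let $u_m:=t(\vec x^{(m)})$ and $\delta_j:=(\Delta_M^ju)_{N+r}$. For $j\ge w$, the number $\delta_j$ is an integer combination of values $(\Delta_M^wu)_m$ with $m\ge N$. So it vanishes modulo $2^w$ by Lemma 1.

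For $j<w$, we obtain $[\delta_j]$ by executing $N+wM$ updates modulo $2^w$. As $4^j$ divides $\delta_j$ and $v(j!)\le j$, we can solve $j!\,c_j\equiv\delta_j\pmod{2^w}$ for $c_j$. By (1), the polynomial

$$P_{t,r}:=\sum_{j<w}c_j\,X(X-1)\cdots(X-j+1)$$

is as required. The states $\vec x^{(n)}$ with $n<N$ are obtained by execution. ∎

**Example 1.** Consider the following loop, where $b$ is a constant.

$$\mathbf{while}\ x\le x+b\ \mathbf{do}\ x\leftarrow2x^2+x \tag{$\mathcal T_{sq}$}$$

Over $\mathbb Z$, the run from $x=2$ grows doubly exponentially. For $w=8$, its states are $2,10,210,90,162,\dots$, whose third differences vanish modulo $256$. Indeed, substituting into the update confirms that $x^{(n)}\equiv96n^2-88n+2\pmod{256}$ for all $n$.

## 4 Acceleration with Trapping Arithmetic

Without wrap-around, we need closed forms that hold in $\mathbb Z$. Their shape may depend on the initial state.

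**Example 2.** The update

$$(i,k,y,z)\leftarrow\big(i+1,\ k,\ z,\ (i+1-k)\cdot z-i\cdot y\big)$$

is not solvable. It encodes the difference equation of the Charlier polynomials. Starting in $(0,k,0,1)$, we have

$$z^{(n)}=\sum_{j\ge0}(-1)^j\binom kj\,n(n-1)\cdots(n-j+1).$$

For $k\ge0$, this is a polynomial in $n$ of degree $k$. For $k=-1$, it is at least $n!$, so the run overflows after $O(w)$ iterations.

These two behaviors are the only ones, for every loop: a run overflows early or it is described by polynomials forever.

**Lemma 2 (Long Runs are Polynomial).** Assume $|t(\vec x^{(m)})|\le2^{w-1}$ for all $t\in\mathrm{sub}(\mathcal T)$ and all $m<N+2wM$. Then for all $t\in\mathrm{sub}(\mathcal T)$ and $0\le r<M$, there is a polynomial $Q_{t,r}\in\mathbb Q[X]$ of degree less than $w$ with

$$t(\vec x^{(N+r+qM)})=Q_{t,r}(q)\qquad\text{for all }q\in\mathbb N. \tag{2}$$

*Proof.* Let $u_m:=t(\vec x^{(m)})$, and let $m=N+r+qM$ with $0\le q<w$. By (1) and the assumption,

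$$|(\Delta_M^wu)_m|\le2^w\cdot2^{w-1}<4^w.$$

By Lemma 1, this difference is divisible by $4^w$, so it is zero. Hence there is a polynomial $Q_{t,r}$ of degree less than $w$ that satisfies (2) for $0\le q<2w$.

It remains to extend (2) to all $q$. Let $\vec Q_r:=(Q_{x_1,r},\dots,Q_{x_d,r})$. We show $t(\vec Q_r)=Q_{t,r}$ by induction on $t$. This is clear for variables and constants. If $t=t_1\cdot t_2$, then $Q_{t_1,r}Q_{t_2,r}-Q_{t,r}$ has degree at most $2w-2$ and has $2w$ roots, so it is zero. Sums and differences are handled in the same way.

In particular, the components of $\vec a(\vec Q_r)$ have degree less than $w$. Put $\vec Q_M(X):=\vec Q_0(X+1)$. For every $r<M$, the vectors $\vec a(\vec Q_r)$ and $\vec Q_{r+1}$ agree at the $2w-1\ge w$ points $0,\dots,2w-2$, so they are equal. Induction on the number of iterations now gives $\vec x^{(N+r+qM)}=\vec Q_r(q)$ for all $r$ and $q$, and (2) follows. ∎

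**Theorem 2 (Acceleration via Finite Differences).** With trapping arithmetic, the runtime $\tau(\vec x)\in\mathbb N\cup\{\infty\}$ of every polynomial loop can be computed fast, and $\vec x\to^n\vec x'$ can be decided fast.

*Proof.* Execute up to $N+2wM$ iterations. Subterms are evaluated bottom-up, and we stop at the first value that is out of range. If one of these iterations is not enabled, then we know the whole run.

Otherwise, Lemma 2 applies. We compute the polynomials $Q_{t,r}$ by interpolation, and their coefficients have polynomial bit length. For each $r$, the statement that iteration $N+r+qM$ is enabled is then a Boolean combination of sign conditions on polynomials in the single variable $q$. These conditions come from the guard and from the range checks.

Suppose that $q$ is the least natural number for which the statement is false. Then $q=0$, or one of the polynomials has different signs at $q-1$ and $q$. In the second case, that polynomial is non-zero and has a real root $\rho\in[q-1,q]$. So it suffices to test $0$ and the non-negative numbers among $\lfloor\rho\rfloor$ and $\lfloor\rho\rfloor+1$, for all real roots $\rho$ of the non-zero polynomials. These candidates can be computed in polynomial time with Sturm sequences and bisection.

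The runtime is the least $N+r+qM$ found in this way, or $\infty$ if there is none. The state $\vec x^{(n)}$ is given by the executed prefix or by (2). ∎

Theorem 2 makes no monotonicity assumption on the guard. It has the following consequence for the mathematical integers.

**Corollary 1 (Acceleration over $\mathbb Z$).** With integer arithmetic, $\vec x\to^n\vec x'$ can be decided in time $2^{O(d)}\cdot(\text{input size}+W)^{O(1)}$. Here $W$ is the largest bit length of $t(\vec x^{(m)})$ for $t\in\mathrm{sub}(\mathcal T)$ and $m\le\min(n,\tau(\vec x))$.

*Proof.* Apply Theorem 2 with $w=1,2,4,\dots$ until the trapping runtime is at least $n$, or the run stops in a state where all subterms are in range. In both cases, the answer is the same as with integer arithmetic. This happens at the latest when $w>W$. ∎

Likewise, the formula that Theorem 2 yields for word size $w$ is a sound acceleration over $\mathbb Z$. It misses only runs with values of more than $w$ bits.

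A program is *flat* if every location lies on at most one simple cycle.

**Corollary 2 (Flat Programs).** For fixed $d$, reachability in flat polynomial programs with trapping arithmetic is NP-complete.

*Proof.* A run passes through each strongly connected component at most once. Within a cycle, it performs some number $n$ of full rounds and then part of a round. In a shortest run, $n\le2^{dw}$. By substituting the updates into each other and sharing subterms, a full round becomes one iteration of a polynomial loop of polynomial size. So we guess the edges outside full rounds, the numbers $n$, and the states in between, and we check the guess with Theorem 2.

For hardness, a chain of choices between $x\leftarrow x$ and $x\leftarrow x+s_i$ encodes Subset Sum. ∎

## 5 Proving Non-Termination with Wrapping Arithmetic

By Theorem 1, an order literal turns into a condition such as $[P(q)]\le[Q(q)]$ for two polynomials $P$ and $Q$. We have to decide whether it holds for all $0\le q<2^w$. Its truth value may change exponentially often, so the approach of Section 4 fails. Instead, we *count* the violations.

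### 5.1 The Values of One Polynomial

A *cell* of *level* $j\le w$ is a set $\{q\mid0\le q<2^w,\ q\equiv c\pmod{2^j}\}$. If $j<w$, then it is the union of two cells of level $j+1$, its *halves*.

**Definition 2 (Regularity).** A polynomial $P\in\mathbb Z[X]$ is *regular* on a cell $C$, with *parameters* $0\le e\le w$ and $0\le b<2^e$, if

- for $q\in C$, the residue $[P(q)]$ takes exactly the values $b+2^ei$ with $0\le i<2^{w-e}$, each equally often, and
- $b\ne0$ or $e=w$.

In this case, $[P(q)]=0$ holds everywhere or nowhere on $C$. Moreover, the mean value of $[P(q)]$ on $C$ is

$$\mu_C(P)=b+\tfrac12(2^w-2^e). \tag{3}$$

**Lemma 3 (Regular Partitions).** Given $w$ and the coefficient lists of $P_1,\dots,P_k\in\mathbb Z[X]$, one can compute in polynomial time a partition of $\{0,\dots,2^w-1\}$ into cells on which all $P_i$ are regular, together with the parameters.

*Proof.* Consider a cell of level $j$ with residue $c$. Call $H\in\mathbb Z[X]$ *clear* on this cell if $H=0$, or if $H(c+2^jX)$ is a power of two times a polynomial that is congruent to the constant $1$ modulo $2$. This does not depend on the choice of $c$ in its residue class.

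*Claim 1. A polynomial $H\ne0$ is clear on all but at most $\deg H$ cells of each level.*

Suppose that no root $\rho$ of $H$ satisfies $v(c-\rho)\ge j$. Taking the roots with multiplicities, we have

$$H(c+2^jX)=H(c)\prod_\rho\Big(1+\frac{2^j}{c-\rho}X\Big).$$

All non-constant coefficients of the product have positive valuation, so $H$ is clear. Each root $\rho$ satisfies $v(c-\rho)\ge j$ for at most one residue $c$ modulo $2^j$. This proves the claim.

*Claim 2. If $P$ and its derivative $P'$ are clear on a cell of level $j<w$, then $P$ is regular on both halves.*

This is trivial if $P$ is constant. Otherwise, let $c$ lie in the half under consideration, and write $P(c+2^jX)=\sum_ip_iX^i$. Its derivative is $2^jP'(c+2^jX)$. As $P'$ is clear, we get $p_1\ne0$ and $v(ip_i)\ge v(p_1)+1$ for all $i\ge2$. Since $v(i)\le i-1$, it follows that $v(2^ip_i)\ge v(p_1)+2$ for $i\ge2$. So with $e:=v(p_1)+1\ge j+1$,

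$$P(c+2^{j+1}X)=p_0+2^eU(X),\qquad U\in\mathbb Z[X],\qquad U\equiv X\pmod2.$$

If $e\ge w$, then $[P]$ is constant on the half, so $P$ is regular with the parameters $w$ and $[p_0]$.

Now let $e<w$. For all integers $s,s'$, the difference $U(s)-U(s')$ is an odd multiple of $s-s'$. So $U$ permutes the residues modulo $2^{w-e}$. The half is parametrized by $X$ modulo $2^{w-j-1}$, and $w-j-1\ge w-e$. Hence $[P]$ takes all values that are congruent to $p_0$ modulo $2^e$, each equally often. As $P$ is clear, $v(p_0)<v(p_1)<e$, so $b:=p_0\bmod2^e$ is not zero. This proves the claim.

The algorithm starts with the cell of level $0$ and treats each cell as follows.

- A cell of level $w$ is a singleton and is output.
- Otherwise, if all $P_i$ and $P_i'$ are clear on the cell, then its two halves are output.
- Otherwise, both halves are treated recursively.

If $D$ bounds the degrees, then by Claim 1 the third case occurs at most $2kD$ times per level. So at most $1+4kDw$ cells are treated. All coefficients that occur have polynomial bit length, and the proof of Claim 2 provides the parameters. ∎

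### 5.2 Non-Termination via Averaging

Lemma 3 describes each polynomial separately. A comparison seems to depend on the *joint* distribution of two polynomials. But it is the borrow bit of a subtraction, and this bit is a linear function of three residues.

**Lemma 4 (Counting Comparisons).** For every cell $C$, the fraction of all $q\in C$ with $[P(q)]>[Q(q)]$ is

$$2^{-w}\big(\mu_C(P)-\mu_C(Q)+\mu_C(Q-P)\big),$$

where $\mu_C$ denotes the mean value of the residues on $C$.

*Proof.* For integers $s$ and $s'$, the number $[s]-[s']+[s'-s]$ equals $2^w$ if $[s]>[s']$, and $0$ otherwise. Take $s=P(q)$ and $s'=Q(q)$, and average over $C$. ∎

We call a guard *simple* if it is a conjunction of clauses, each of which contains at most one order literal and any number of equality literals. In particular, all conjunctions of literals are simple.

**Theorem 3 (Non-Termination via Averaging).** With wrapping arithmetic, one can decide fast whether a given state is a witness of non-termination for a polynomial loop with a simple guard.

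*Proof.* Check the first $N$ iterations by execution. Then treat each $r<M$ separately, and write $P_t$ for the polynomial $P_{t,r}$ of Theorem 1. As $[P_t(q)]$ has period $2^w$, it suffices to check the iterations $N+r+qM$ with $q<2^w$.

Apply Lemma 3 to the polynomials $P_t$, $P_{t'}$, $P_t-P_{t'}$, and $P_{t'}-P_t$, for all literals with sides $t$ and $t'$. On each resulting cell, every equality literal has a constant truth value, which we read off the parameters. By (3) and Lemma 4, we also know on which fraction of the cell each order literal is true.

A clause is violated somewhere on a cell if and only if all its equality literals are false on that cell and its order literal, if it has one, is not true on the whole cell. We test this for all $r$, all cells, and all clauses. The state is a witness of non-termination if and only if no violation is found. ∎

By Theorems 2 and 3, the set of *all* witnesses of non-termination is described by a formula that can be constructed fast. If it is satisfiable, then it is a most general certificate of non-termination in the sense of [11].

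**Example 3.** We continue Example 1, where $P=2+8\,(12X^2-11X)$. The polynomial in parentheses permutes the residues modulo $32$. So $[P]$ is uniformly distributed on $2,10,\dots,250$, with mean $126$.

For $b=5$, the mean of $[P+5]$ is $131$. The guard is violated on a fraction $(126-131+5)/256=0$ of the iterations, so $x=2$ is a witness of non-termination. For $b=6$, the fraction is $(126-124+6)/256=1/32$, so the run terminates.

If a run terminates, then Theorem 3 does not tell us when. Section 7 shows that this cannot be expected in general. However, it is possible for a common class of guards. Call a variable a *counter* if its update adds a constant, possibly zero.

**Theorem 4 (Acceleration with Wrapping Arithmetic).** Let $\varphi=\varphi_0\land L_1\land\dots\land L_k$, where $\varphi_0$ is a Boolean combination of equality literals and each $L_i$ is an order literal between linear terms over counters. Then with wrapping arithmetic, $\tau(\vec x)$ can be computed fast and $\vec x\to^n\vec x'$ can be decided fast.

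*Proof.* The runtime is the minimum of the first violations of the conjuncts. For $\varphi_0$, we check the first $N$ iterations and then use the cells from the proof of Theorem 3. As $\varphi_0$ is constant on each cell, only the least element of each cell matters.

The sides of $L_i$ have values $\alpha n+\beta$ and $\alpha'n+\beta'$ in iteration $n$. So the first violation of $L_i$ is the optimum of an integer linear program in three unknowns: $n$ and the quotients of these two values by $2^w$. Integer linear programs with a fixed number of unknowns can be solved in polynomial time [17]. Finally, Theorem 1 provides $\vec x^{(n)}$. ∎

## 6 Acceleration of Multi-Path Programs

We now consider wrapping polynomial programs with arbitrary control flow, including nested loops. As in [21, 27], branching is non-deterministic, i.e., all guards are true. A path may be exponentially long and need not be periodic, so there is no closed form in a single counter $n$. We use grammars instead.

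The *effect* of a path is the composition of its updates, as a map on $(\mathbb Z/2^w)^d$. Two paths are *equivalent* if they have the same endpoints and the same effect. A *grammar* is a list of paths, each given as an empty path, an edge, or the concatenation of two earlier entries. The *cost* of a path is the least length of a grammar whose last entry is equivalent to it.

**Theorem 5 (Acceleration via Grammars).** For fixed $d$, the cost of every path is bounded by a polynomial in $w$ and the number $m$ of locations. Reachability in polynomial programs without guards and with wrapping arithmetic is NP-complete.

The proof uses two classical results.

- **Factorization forests** (Simon [28]). Let $\eta$ be a homomorphism from words to a finite monoid $\mathcal M$. Every non-empty word has a factorization tree of height at most $9|\mathcal M|$ with the following property. The leaves are letters, and each inner node either has two children or all its children have the same idempotent image under $\eta$.
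- **Reachability in groups** (Babai and Szemerédi [2]). Given generators of a finite group $G$, every element of $G$ occurs in a list of length at most $(1+\log_2|G|)^2$ in which each entry is a generator, the inverse of an earlier entry, or the product of two earlier entries.

We first recall that effects have short descriptions.

**Lemma 5 (Tables).** Modulo $2^w$, a polynomial map with integer coefficients is determined by its table of values on $\{0,\dots,2w-1\}^d$. For fixed $d$, it can be evaluated from this table in polynomial time. In particular, there are at most $2^\lambda$ effects, where $\lambda:=dw(2w)^d$.

*Proof.* By Newton's formula, each component is $\sum_{\vec\jmath}\delta_{\vec\jmath}\prod_i\binom{x_i}{j_i}$. Here $\delta_{\vec\jmath}$ is an iterated difference of the values at the points between $\vec0$ and $\vec\jmath$. Products of falling factorials form a basis of $\mathbb Z[\vec x]$, so $\prod_ij_i!$ divides $\delta_{\vec\jmath}$. As $2^w$ divides $(2w)!$, all summands with some $j_i\ge2w$ vanish modulo $2^w$. ∎

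Next, we show that maps which agree with one idempotent map modulo $4$ lose information only during the first $w$ steps.

**Lemma 6 (Images Stabilize).** Let $\epsilon$ be an idempotent map on $(\mathbb Z/4)^d$, and let $\mathcal U$ be the set of polynomial maps with integer coefficients that induce $\epsilon$. Then all compositions of at least $w$ members of $\mathcal U$ have images of the same size in $(\mathbb Z/2^w)^d$.

*Proof.* We may assume $\mathcal U\ne\emptyset$. As $\epsilon$ is idempotent, $\mathcal U$ is closed under composition. For $f\in\mathcal U$ with Jacobian $J_f$ and $k\ge1$, we have

$$f(\vec y+2^k\vec z)\equiv f(\vec y)+2^kJ_f(\vec y)\,\vec z\pmod{2^{k+1}}. \tag{4}$$

The matrix $J_f(\vec y)\bmod2$ depends only on the class $K$ of $\vec y$ modulo $2$. By the case $k=1$ of (4), it is the same for all $f\in\mathcal U$. Let $\rho_K$ be its rank.

Let $\mathcal K$ be the set of classes modulo $2$ that meet the image of $\epsilon$. Every $f\in\mathcal U$ maps $\mathbb Z^d$ into their union. By idempotence, it maps each $K\in\mathcal K$ into itself. For $A\subseteq K\in\mathcal K$, let $\nu_k(A)$ be the number of residues of $A$ modulo $2^k$.

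By (4), $f$ maps each class modulo $2^k$ inside $K$ onto exactly $2^{\rho_K}$ residues modulo $2^{k+1}$, which agree modulo $2^k$. Therefore,

$$\nu_{k+1}(f(A))\le2^{\rho_K}\nu_k(A)\qquad\text{and}\qquad\nu_{k+1}(f(K))\ge2^{\rho_K}\nu_k(f(K)).$$

Consider a composition of at least $w$ maps. After the first map, the part of the image in $K$ has $\nu_1=1$. By the first inequality, it has $\nu_w\le2^{(w-1)\rho_K}$ after $w-1$ further maps, and later maps cannot increase $\nu_w$. The second inequality, applied to the whole composition, shows that this bound is attained. So the image has $\sum_{K\in\mathcal K}2^{(w-1)\rho_K}$ elements. ∎

*Proof of Theorem 5.* Let $\eta$ map a sequence of edges to the composition of its updates modulo $4$. Its values lie in the monoid of all maps on $(\mathbb Z/4)^d$, whose size depends only on $d$. So every non-empty path has a factorization tree of constant height.

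Edges have cost at most $1$, and a node with two children of cost at most $B$ has cost at most $2B+1$. Thus it suffices to prove the following.

*Claim. Let $\pi=\pi_1\cdots\pi_n$, where all $\pi_i$ have the same idempotent image under $\eta$ and cost at most $B\ge1$. Then $\pi$ has cost $O(m(m+w)\lambda^3B)$.*

Call the $\pi_i$ *blocks*. Cut off the longest sequence of blocks that returns to the first location, then cut off one block, and repeat. This splits $\pi$ into at most $m$ closed paths and at most $m$ single blocks. So we may assume that $\pi$ is closed and prove the bound without the factor $m$. We may also assume $n>w$. As $\pi$ is closed, its blocks are the edges of a strongly connected graph $H$ on at most $m$ locations.

The *type* of a walk in $H$ with at least $w$ blocks is the pair of its last location and the image of its effect. This image is contained in the image of the last $w$ blocks, and by Lemma 6 the two have the same size. So the type depends only on the last $w$ blocks.

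Let $\Gamma$ be the graph whose vertices are the types, where appending a block gives an edge. By Lemma 6, each edge of $\Gamma$ acts as a *bijection* between the two images. Moreover, every type can be reached from every other type with at most $m+w$ edges: take $w$ blocks that determine the desired type, walk in $H$ to their start, and follow them.

Let $\theta_0=(\ell,A)$ be the type of $\pi_1\cdots\pi_w$. The remaining blocks $\beta_1,\dots,\beta_k$ of $\pi$ form a walk $\theta_0,\theta_1,\dots,\theta_k$ in $\Gamma$. Choose walks $o_j$ from $\theta_0$ to $\theta_j$ and $\iota_j$ from $\theta_j$ to $\theta_0$, each with at most $m+w$ edges, where $o_0$ is empty. We identify walks with their bijections and compose from left to right. Then

$$\beta_1\cdots\beta_k=\Big(\prod_{j=1}^k(o_{j-1}\beta_j\iota_j)\,(o_j\iota_j)^{-1}\Big)\,o_k.$$

The product in parentheses lies in the group $G$ of permutations of $A$ that is generated by the closed walks at $\theta_0$ with at most $2(m+w)+1$ edges. As $G$ is finite, each of its elements is a product of generators, and hence the restriction of an effect to $A$. So $|G|\le2^\lambda$ by Lemma 5.

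By the theorem of Babai and Szemerédi, the product can be computed from the generators in $O(\lambda^2)$ steps. Each inverse $g^{-1}=g^{2|G|-1}$ can be replaced by $O(\lambda)$ multiplications. So the product is the action on $A$ of a closed path $\gamma$ at $\ell$ of cost $O((m+w)\lambda^3B)$. After $\pi_1\cdots\pi_w$, every state lies in $A$. Hence $\pi$ is equivalent to $\pi_1\cdots\pi_w\,\gamma\,o_k$, which proves the claim.

To decide reachability, we guess a grammar of polynomial length. By Lemma 5, we can compute the endpoints and the table of each entry in polynomial time. Then we check the endpoints of the last entry and evaluate it on the given initial state. Hardness follows from Subset Sum, as in Corollary 2. ∎

Two kinds of guards can be added without changing the result. Tests on a fixed number of low-order bits can be compiled into the locations. Arbitrary guards are allowed on edges that lie on no cycle, since the states at these edges can be guessed. In contrast to the previous sections, the degree of the polynomial in Theorem 5 grows with $d$.

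## 7 Lower Bounds

We first show that the restrictions on the guards in Theorems 3 and 4 cannot simply be dropped.

**Theorem 6 (Hardness for Few Variables).** For each fixed $d\ge2$, the following problems are coNP-complete.

1. Deciding $\vec x\to^n\vec x'$ with wrapping arithmetic. This is hard even if the guard is one order literal.
2. Deciding $\tau(\vec x)=\infty$ with wrapping arithmetic. This is hard even if the guard is a disjunction of two order literals.
3. Termination with trapping arithmetic, and termination with wrapping arithmetic and simple guards. Both are hard even for conjunctive guards.

*Proof.* A finite runtime is at most $2^{dw}$. So for the complements of the first two problems, we can guess an iteration that is not enabled and check it with Theorem 1, which also checks $\vec x'$. For the complement of the third problem, we guess a witness and use Theorem 2 or 3.

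For hardness, we use the following NP-complete problem [20]: given positive integers $\alpha,\beta,\gamma$, is there an $x$ with $0<x<\gamma$ and $x^2\equiv\alpha\pmod\beta$? We may assume $\beta,\gamma\ge2$. Let $\alpha':=(-\alpha)\bmod\beta$. Take the least $w$ with $2^w\ge\beta(\gamma^2+2\beta)$, and let $c:=\lceil2^w/\beta\rceil$.

As in [16], multiplication by $c$ tests divisibility by $\beta$. To see this, write $c\beta=2^w+\varepsilon$ with $0\le\varepsilon<\beta$. Let $0\le s<\gamma^2+\beta$, and write $s=q\beta+r$ with $0\le r<\beta$. Then $(q+1)\varepsilon\le s+\beta<c$, so

$$q\varepsilon+rc\le2^w+(q+1)\varepsilon-c<2^w.$$

Hence $[cs]=q\varepsilon+rc$, which is less than $c$ if and only if $r=0$. So for $t:=c\cdot(x\cdot x+\alpha')$ and $0<x<\gamma$, the wrapping literal $t<c$ holds if and only if $x$ is a solution. Moreover, the wrapping literal $x-1<\gamma-1$ expresses $0<x<\gamma$.

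Therefore, each of the following statements holds if and only if there is no solution.

1. We have $1\to^{\gamma-1}\gamma$ for $\mathbf{while}\ c\le t\ \mathbf{do}\ x\leftarrow x+1$.
2. We have $\tau(1)=\infty$ for $\mathbf{while}\ c\le t\lor\gamma-1\le x-1\ \mathbf{do}\ x\leftarrow x+1$.
3. The loop $\mathbf{while}\ t<c\land x-1<\gamma-1\ \mathbf{do}\ x\leftarrow x$ terminates.

For trapping arithmetic, we use the guard $0<x\land x<\gamma\land x\cdot x+\alpha'=\beta\cdot y$ with the identity as update. ∎

So for wrapping loops with conjunctive guards, one can decide in polynomial time *whether* a run stops, but it is NP-hard to compute *when*. In particular, exact accelerations for all such loops cannot be constructed in polynomial time unless $\mathrm{NP}=\mathrm{coNP}$.

Standard simulations show that the dependence on $d$ and the restriction to polynomials are needed as well.

**Theorem 7 (Hardness for Many Variables or Shifts).** With trapping or wrapping arithmetic, deciding $\tau(\vec x)=\infty$ for conjunctive guards is PSPACE-complete

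1. if $d$ is unbounded, even for $w=2$, and
2. for some fixed $d$, if updates may also use $\lfloor x_i/2\rfloor$.

Under the Exponential Time Hypothesis, the problem for polynomial loops cannot be solved in time $2^{o(d)}\cdot(\text{input size})^{O(1)}$.

*Proof.* Executing $2^{dw}+1$ iterations takes polynomial space. On the values $0$ and $1$, the term $1-s\cdot t$ computes NAND without overflow for $w\ge2$. So an update can evaluate any Boolean circuit, in particular the successor function of a linear-space Turing machine. We let the guard state that the machine has not accepted, and we let rejecting configurations repeat. This proves the first part.

For the second part, fix a linear-space machine with a binary tape that accepts a PSPACE-complete language. Store its control state in a fixed number of Boolean variables, and the two halves of its tape as binary numbers. The terms $\lfloor x/2\rfloor$, $x-2\lfloor x/2\rfloor$, and $2x+s$ pop, read, and push a bit. The term $s\cdot t+(1-s)\cdot t'$ selects between two values. A word size linear in the tape length suffices.

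Finally, a $d$-bit binary counter can enumerate all assignments of a 3-CNF formula with $d$ variables, while the guard states that the formula is false. This run terminates if and only if the formula is satisfiable. ∎

## 8 Related Work

### 8.1 Related Work on Acceleration

The closest work is the calculus of Frohn and Fuhs [11]. It produces small formulas that are valid for unbounded integers, but it presupposes a closed form and may fail or approximate. Our formulas are larger and depend on $w$. In return, Theorem 2 is exact for every polynomial loop.

Other exact techniques cover affine updates that generate a finite monoid and octagonal relations [7], or extend closed forms to arrays [12]. Kroening, Lewis, and Weissenbacher [15] under-approximate loops of C programs using polynomial closed forms, and they take overflows into account. Lemma 2 can be read as a completeness result for such closed forms. If they may depend on the initial state and on the residue of $n$ modulo $M$, then together with $2^{O(d)}w$ unrollings they cover every run without overflow.

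For unsolvable loops, Amrollahi et al. [1] search for combinations of variables that have closed forms, and derive invariants from them. Müller-Olm and Seidl [21] and Seidl, Flexeder, and Petter [27] compute affine and polynomial invariants of programs modulo $2^w$. The latter also exploit that polynomial functions modulo $2^w$ have small degree (cf. Lemma 5). Such invariants over-approximate the reachable states, whereas Theorem 5 concerns exact reachability.

### 8.2 Related Work on Proving Non-Termination

Over $\mathbb Z$, termination from all states is decidable for affine loops with conjunctive linear guards [14]. It is undecidable for triangular polynomial loops [13] and, by recent work, for linear-constraint loops [31]. Non-termination of an affine loop from a given state amounts to the Positivity Problem for linear recurrence sequences [22]. A recent preprint [10] decides it for simple sequences, while the general case is, to our knowledge, open. Theorems 2 and 3 solve its counterpart on machine integers, for non-linear updates as well.

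For general bit-vector programs, termination is PSPACE-complete, and Cook et al. [8] approach it with ranking functions. We are not aware of earlier bounds below PSPACE for the class of all single-path polynomial loops with a fixed number of variables.

### 8.3 Related Work on Polynomial Dynamics

The $p$-adic interpolation of orbits goes back to Skolem's method and was developed by Bell [3] and by Bell, Ghioca, and Tucker [4]. Poonen [25] gave the proof with difference operators, and an approximate version for non-invertible maps appears in [4, Ch. 11]. So we claim no novelty for the idea of Lemma 1, and Theorem 1 is its algorithmic form. Our contributions are the treatment of overflows, guards, and multiple paths in Sections 4 to 6.

Comparing the size of a finite difference with its divisibility, as in Lemma 2, is a classical argument in the tradition of Pólya [24]. Cycle lengths of polynomial maps on $\mathbb Z^d$ were determined by Pezda [23], and Whang [29] decides whether a given point is periodic. Periods and pre-periods modulo prime powers are studied in [6, 19]. The subdivision in Lemma 3 follows the recursion used to find and count roots modulo prime powers [5, 9], applied here to a polynomial and its derivative. For the permutation property of $U$ in its proof, see also [18, 30].

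## 9 Conclusion and Future Work

On machine integers, solvability of the update is not needed for acceleration. For a fixed number of variables, every polynomial loop with trapping arithmetic can be accelerated exactly in polynomial time (Section 4). With wrapping arithmetic, every polynomial loop has a closed form (Section 3), and non-termination from a given state is decidable in polynomial time for simple guards (Section 5). Without guards, even arbitrary control flow has reachability certificates of polynomial size (Section 6).

We have not implemented these techniques. The algorithms of Sections 3 to 5 are polynomial in $S+M$, and the bound $M\le64^d$ is a worst-case estimate, so experiments should determine how large $M$ is for real programs. We also leave open whether the degree of the polynomial in Theorem 5 can be made independent of $d$, and whether Theorem 2 extends to exact division by variables.

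## References

[1] D. Amrollahi, E. Bartocci, G. Kenison, L. Kovács, M. Moosbrugger, M. Stankovič. (Un)Solvable loop analysis. arXiv:2306.01597.

[2] L. Babai, E. Szemerédi. On the complexity of matrix group problems I. FOCS 1984.

[3] J. P. Bell. A generalised Skolem–Mahler–Lech theorem for affine varieties. J. London Math. Soc. 73, 2006; corrigendum, 2008.

[4] J. P. Bell, D. Ghioca, T. J. Tucker. *The Dynamical Mordell–Lang Conjecture*. AMS, 2016.

[5] J. Berthomieu, G. Lecerf, G. Quintin. Polynomial root finding over local rings and application to error correcting codes. AAECC 24, 2013.

[6] D. L. desJardins, M. E. Zieve. Polynomial mappings mod $p^n$. arXiv:math/0103046.

[7] M. Bozga, R. Iosif, F. Konečný. Fast acceleration of ultimately periodic relations. CAV 2010.

[8] B. Cook, D. Kroening, P. Rümmer, C. M. Wintersteiger. Ranking function synthesis for bit-vector relations. Formal Methods Syst. Des. 43, 2013.

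[9] A. Dwivedi, R. Mittal, N. Saxena. Counting basic-irreducible factors mod $p^k$ in deterministic poly-time and $p$-adic applications. CCC 2019.

[10] Effective noncancellation and positivity for simple linear recurrences. Preprint, arXiv:2612.20630.

[11] F. Frohn, C. Fuhs. A calculus for modular loop acceleration and non-termination proofs. arXiv:2111.13952.

[12] F. Frohn, J. Giesl. Accelerating loops with arrays. arXiv:2605.19499.

[13] M. Hark, F. Frohn, J. Giesl. Termination of triangular polynomial loops. arXiv:1910.11588.

[14] M. Hosseini, J. Ouaknine, J. Worrell. Termination of linear loops over the integers. ICALP 2019.

[15] D. Kroening, M. Lewis, G. Weissenbacher. Under-approximating loops in C programs for fast counterexample detection. Formal Methods Syst. Des. 47, 2015.

[16] D. Lemire, O. Kaser, N. Kurz. Faster remainder by direct computation: applications to compilers and software libraries. Softw. Pract. Exp. 49, 2019.

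[17] H. W. Lenstra, Jr. Integer programming with a fixed number of variables. Math. Oper. Res. 8, 1983.

[18] H. Lausch, W. Nöbauer. *Algebra of Polynomials*. North-Holland, 1973.

[19] K. Mallahi Karai, C. Weiß. Dimensions of orbit closures and discrepancy for dynamical $p$-adic sequences. arXiv:2607.26897.

[20] K. L. Manders, L. Adleman. NP-complete decision problems for binary quadratics. J. Comput. Syst. Sci. 16, 1978.

[21] M. Müller-Olm, H. Seidl. Analysis of modular arithmetic. ACM TOPLAS 29, 2007.

[22] J. Ouaknine, J. Worrell. Positivity problems for low-order linear recurrence sequences. SODA 2014.

[23] T. Pezda. Cycles of polynomial mappings in several variables over discrete valuation rings and over $\mathbb Z$. Michigan Math. J. 64, 2015.

[24] G. Pólya. Über ganzwertige ganze Funktionen. Rend. Circ. Mat. Palermo 40, 1915.

[25] B. Poonen. $p$-adic interpolation of iterates. Bull. London Math. Soc. 46, 2014.

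[26] E. Rodríguez-Carbonell, D. Kapur. Automatic generation of polynomial loop invariants: algebraic foundations. ISSAC 2004.

[27] H. Seidl, A. Flexeder, M. Petter. Analysing all polynomial equations in $\mathbb Z_{2^w}$. SAS 2008.

[28] I. Simon. Factorization forests of finite height. Theor. Comput. Sci. 72, 1990.

[29] J. P. Whang. On periodic orbits of polynomial maps. arXiv:2305.13529.

[30] R. L. Rivest. Permutation polynomials modulo $2^w$. Finite Fields Appl. 7, 2001.

[31] Y. Zhao, T. Zhao, T. Gan. On the termination of linear constraint loops. arXiv:2612.20477.
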